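\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}} \def\C{\mathbb{C}}
\def\bp{\mathbf{p}} \def\bk{\mathbf{k}} \def\bn{\mathbf{n}}
\def\be{\mathbf{e}} \def\bb{\mathbf{b}} \def\bv{\mathbf{v}}
\def\bx{\mathbf{x}} \def\by{\mathbf{y}} \def\bz{\mathbf{0}}
\def\bA{\mathbf{A}} \def\bG{\mathbf{G}} \def\bP{\mathbf{P}}
\def\bQ{\mathbf{Q}} \def\hk{\hat{\mathbf{k}}} \def\hr{\hat\rho}
\def\ba{\boldsymbol{\alpha}} \def\bs{\boldsymbol{\sigma}}
\def\bze{\boldsymbol{\zeta}} \def\ep{\varepsilon}
\def\cK{\mathcal{K}} \def\cD{\mathcal{D}} \def\cP{\mathcal{P}}
\def\fh{\mathfrak{h}} \def\Frad{\mathcal{F}_{\mathrm{rad}}}
\def\dom{\operatorname{Dom}} \def\re{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

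\title[Ground States of the Dirac Polaron]{Ground States of the Dirac Polaron without a Binding Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Dirac polaron is the fiber Hamiltonian $H(\bp)$, at total momentum $\bp$, of a Dirac particle of mass $m$ coupled to the quantized radiation field. Let $E(\bp,m)$ be its lowest energy. Sasaki constructed a ground state under infrared regularity, further assumptions on the cutoff, and the binding condition $E(\bp,m)<E(\bp,0)$, which he expected to hold for all $m\neq0$. We prove this inequality. We also show that infrared regularity alone gives a ground state for every momentum, every coupling constant and every mass, including $m=0$. For a spherically symmetric cutoff, nonzero coupling and $\bp\neq\bz$, infrared regularity is necessary as well. At $\bp=\bz$ it can be dropped for bounded even cutoffs if $m\neq 0$ and the coupling is weak, or if the mass is large.
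\end{abstract}
\maketitle

\section{Introduction}
This paper concerns a single Dirac particle minimally coupled to photons. The state space is $L^2(\R^3;\C^4)\otimes\Frad$, where $\Frad$ is the photon Fock space, and the energy is the Dirac--Maxwell operator
\[
 H=\ba\cdot(-i\nabla-q\bA(\bx))+m\beta+H_f .
\]
Here $q$ is the charge, $H_f$ is the field energy, and the vector potential $\bA(\bx)$ contains a cutoff function $\hr$. The rigorous study of $H$ goes back to A.~Arai \cite{Ar}, who decomposed it according to the total momentum $\bp\in\R^3$. The fiber
\begin{equation}\label{Hp}
 H(\bp)=\ba\cdot\bp+m\beta+H_f-\ba\cdot\bP_f-q\ba\cdot\bA
\end{equation}
is called the \emph{Dirac polaron}; $\bP_f$ is the field momentum and $\bA=\bA(\bz)$. I.~Sasaki \cite{Sa05} showed that $E(\bp,m):=\inf\sigma(H(\bp))$ is finite.

In \cite{Sa14}, Sasaki proved that $E(\bp,m)$ is an eigenvalue if $\hr$ is spherically symmetric, the infrared regular condition
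\begin{equation}\label{IR}
 \int_{\R^3}|\hr(\bk)|^2|\bk|^{-3}\,d\bk<\infty
\end{equation}
holds, and
\begin{equation}\label{bind}
 E(\bp,m)<E(\bp,0).
\end{equation}
In addition, either $q$ has to be small or $\hr$ has to satisfy differentiability and support conditions. He obtained \eqref{bind} for $|m|>m^*$ with some $m^*\ge0$, and left open his expectation that $m^*=0$. We know of no later progress on these questions.

In Section \ref{S3} we state the following results. Condition \eqref{IR} by itself implies the existence of a ground state, for all $\bp,m,q$. This includes $m=0$, where \eqref{bind} is false. Inequality \eqref{bind} holds for every $m\neq0$, so $m^*=0$. If $q\ne0$ and \eqref{IR} fails, a ground state can exist only at exceptional momenta, and for a spherically symmetric cutoff only at $\bp=\bz$. At $\bp=\bz$ a ground state does exist for bounded even cutoffs if $|m|\geq m_0(q)$, where $m_0(q)\to0$ as $q\to0$.

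The infrared problem has been studied in more detail for Pauli--Fierz models. Hasler and Herbst \cite{HH08} excluded ground states at momenta where the energy has a nonzero gradient. Hasler and Siebert \cite{HS} constructed a ground state at zero momentum from the inequality $E(\bp)\ge E(\bz)$. For the semi-relativistic model in a perturbative regime, see K\"onenberg and Matte \cite{KM}. The Dirac polaron behaves differently: $E$ is concave in $\bp$, and $H(\bp)$ does not control $H_f$.

The main new step is to find the true binding threshold. The energy cost $E(\bp-\bk,m)-E(\bp,m)+|\bk|$ of a photon stays bounded as $|\bk|\to\infty$. We show that its lower limit is $\Sigma(\bp)-E(\bp,m)$, where
\begin{equation}\label{Sigma}
\begin{gathered}
 \Sigma(\bp):=-e_0-|\bp-\bb|,\\
 e_0:=\frac{q^2}{2}\int\frac{|\hr(\bk)|^2}{|\bk|^2}d\bk,\qquad
 \bb:=\frac{q^2}{2}\int\frac{|\hr(\bk)|^2}{|\bk|^3}\,\bk\,d\bk .
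\end{gathered}
\end{equation}
We then show that $E(\bp,m)<\Sigma(\bp)$ whenever $q\hr\neq0$. These estimates are proved in Appendix \ref{SA}, which depends only on Section \ref{S2}. The theorems are deduced from them in Sections \ref{S4} and \ref{S5}.

\section{Definitions of the Model}\label{S2}
Let $\fh=L^2(\R^3\times\{1,2\})$, let $\Frad$ be the symmetric Fock space over $\fh$ with vacuum $\Omega$, and put $\cK=\C^4\otimes\Frad$. Inner products are antilinear in the first entry. We write $k=(\bk,\lambda)$, $\int dk=\sum_\lambda\int d\bk$, $\hk=\bk/|\bk|$ and $\omega(\bk)=|\bk|$, and we set
\[
 H_f=d\Gamma(\omega),\qquad \bP_f=d\Gamma(\bk),\qquad N_f=d\Gamma(1).
\]
Besides the annihilation operators $a(f)$, $f\in\fh$, we use their pointwise version $(a_k\Psi)^{(n)}=\sqrt{n+1}\,\Psi^{(n+1)}(k,\cdot)$. For a function $w\ge0$,
\begin{equation}\label{dG}
 \|d\Gamma(w)^{1/2}\Psi\|^2=\int w(k)\|a_k\Psi\|^2dk .
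\end{equation}
In terms of the Pauli matrices, $\ba=\bs\oplus(-\bs)$, and $\beta$ exchanges the two summands of $\C^4=\C^2\oplus\C^2$.

As in \cite{Sa14}, the standing assumption on the cutoff is
\[
 \hr\in L^2(\R^3)\cap\dom(\omega^{-1}).
\]
Let $\be^{(1)}(\bk),\be^{(2)}(\bk)$ be a measurable real orthonormal basis of $\bk^\perp$, and put
\[
 \bG(k)=\frac{q\hr(\bk)}{\sqrt{2|\bk|}}\,\be^{(\lambda)}(\bk),\qquad qA_j=a(G_j)+a(G_j)^* .
\]
Then $G_j$ and $\omega^{\pm1/2}G_j$ belong to $\fh$. Let $\cD\subset\cK$ consist of the vectors with finitely many nonzero components, each of compact support. The operator \eqref{Hp} is bounded below and essentially self-adjoint on every core of $H_f$, in particular on $\cD$ \cite[Section 3]{Sa14}. We use the same symbol for its closure. Its form domain contains $\dom(H_f^{1/2})$.

For $\nu\geq0$ define
\[
 H_\nu(\bp)=H(\bp)+\nu N_f,\qquad E_\nu(\bp)=\inf\sigma(H_\nu(\bp)),\qquad E=E_0 ,
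\]
where $m$ is displayed only when needed. The operator $H_f-\ba\cdot\bP_f$ is nonnegative and commutes with $N_f$, and $A_j$ is infinitesimally $N_f$-bounded. By the Kato--Rellich theorem, for $\nu>0$ the operator $H_\nu(\bp)$ has $\cD$ as a core, its domain does not depend on $\bp$ or $\bG$, and $N_f$ is $H_\nu(\bp)$-bounded.

The variational principle on $\cD$ shows that $E_\nu$ is concave and $1$-Lipschitz in $\bp$, that $E_\nu\downarrow E$ as $\nu\downarrow0$, and that $E_\nu(\bp)\le-\sqrt{\bp^2+m^2}$. If $q\hr=0$, equality holds and $\C^4\otimes\Omega$ contains a ground state.

We use three symmetries. First, $\gamma_5=-i\alpha_1\alpha_2\alpha_3$ commutes with $\ba$ and anticommutes with $\beta$, so it changes $m$ into $-m$. Second, if $U(\bk)$ is a measurable family of unitary $2\times2$ matrices, conjugation by $\Gamma(U)$ only replaces $\bG$ by $U\bG$ (cf.\ \cite[Appendix A]{Sa14}). In the proofs we therefore take $\hr\ge0$, and we may replace the $\be^{(\lambda)}$ by any orthonormal basis of the complexification of $\bk^\perp$. Third, if $\hr$ is even, choose the $\be^{(\lambda)}$ even and put $(If)(\bk,\lambda)=-f(-\bk,\lambda)$. The parity $\cP=-\beta\otimes\Gamma(I)$ is then a unitary involution with
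\begin{equation}\label{par}
 \cP\ba\cP=-\ba,\qquad \cP H_\nu(\bp)\cP=H_\nu(-\bp).
\end{equation}

\section{Existence and Absence of a Ground State}\label{S3}
A ground state of $H(\bp)$ is an eigenvector with eigenvalue $E(\bp,m)$.

\begin{thm}\label{T1}
Assume \eqref{IR}. Then $H(\bp)$ has a ground state for all $\bp\in\R^3$ and $m,q\in\R$. If $q\hr\neq0$, the ground states span a finite dimensional subspace of $\dom(N_f^{1/2})\cap\dom(H_f^{1/2})$.
\end{thm}

The next theorem does not need \eqref{IR}.

\begin{thm}\label{T2}
For all $\bp$ and $q$ there is $M\geq0$ such that
\[
 E(\bp,m)\le E(\bp,0)+M-\sqrt{M^2+m^2},\qquad m\in\R .
\]
In particular, \eqref{bind} holds for every $m\neq0$.
\end{thm}

For a unit vector $\bn$ let $C_\ep(\bn)=\{\bk: 0<|\bk|<1,\ |\hk-\bn|<\ep\}$. We call $\bn$ a \emph{singular direction} if $\int_{C_\ep(\bn)}|\hr|^2|\bk|^{-3}d\bk=\infty$ for every $\ep>0$. Since the sphere is compact, \eqref{IR} fails exactly when a singular direction exists.

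\begin{thm}\label{T3}
Let $q\neq0$, $m\in\R$, and let $\mathcal G$ be the set of $\bp$ for which $H(\bp)$ has a ground state. A plane perpendicular to a singular direction contains at most one point of $\mathcal G$. If there are two non-parallel singular directions, $\mathcal G$ has at most one point, and if moreover $|\hr|$ is even, then $\mathcal G\subset\{\bz\}$.
\end{thm}

For spherically symmetric $|\hr|$, either all directions are singular or none is. Hence Theorems \ref{T1} and \ref{T3} give:

\begin{cor}\label{C1}
Let $q\neq0$ and $m\in\R$. Then $H(\bp)$ has a ground state for every $\bp$ if and only if \eqref{IR} holds. If $|\hr|$ is spherically symmetric, then for each $\bp\neq\bz$ the operator $H(\bp)$ has a ground state if and only if \eqref{IR} holds.
\end{cor}

The point $\bp=\bz$ is a true exception.

\begin{thm}\label{T4}
Assume that $|\hr|$ is even and bounded. There is $m_0(q)<\infty$, with $m_0(q)\to0$ as $q\to0$, such that $H(\bz)$ has a ground state whenever $|m|\ge m_0(q)$.
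\end{thm}

\begin{rem}
Let $q\neq0$ and let $\hr$ be the characteristic function of $\{\kappa\le|\bk|\le\Lambda\}$. If $\kappa>0$, a ground state always exists. If $\kappa=0$ and $|m|\geq m_0(q)$, it exists exactly when $\bp=\bz$.
\end{rem}

\begin{rem}
For spherically symmetric cutoffs, the only case left undecided is $\bp=\bz$ with \eqref{IR} violated and either $|m|<m_0(q)$ or $\hr$ unbounded. We have not been able to settle this case.
\end{rem}

\section{Proof of Theorems \ref{T1}--\ref{T3}}\label{S4}
If $q\hr=0$, Theorem \ref{T1} is trivial and Theorem \ref{T2} holds with $M=|\bp|$. So let $q\hr\neq0$, fix $\bp$ and $m$, and put
\[
 R_\nu(\bk)=\big(H_\nu(\bp-\bk)-E_\nu(\bp)+|\bk|+\nu\big)^{-1}.
\]
For $\nu>0$ we have $\|R_\nu(\bk)\|\le1/\nu$. By Theorem \ref{TA3}, there are $C_0,\nu_0>0$ such that
\begin{equation}\label{Rb}
 \|R_\nu(\bk)\|\le C_0\max\{1,|\bk|^{-1}\},\qquad 0\le\nu\le\nu_0,\quad \bk\ne\bz .
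\end{equation}
The resolvent identity gives
\begin{equation}\label{RL}
 \|R_\nu(\bk)-R_\nu(\bk')\|\le2|\bk-\bk'|\,\|R_\nu(\bk)\|\,\|R_\nu(\bk')\| .
\end{equation}

We need the pull-through formula also for $\nu=0$, where it is not known beforehand that a ground state has finite field energy.

\begin{lem}\label{Lpull}
Let $\nu\ge0$.

{\rm(i)} Let $\Psi\in\dom(H_\nu(\bp))$ and $\Theta=(H_\nu(\bp)-E_\nu(\bp))\Psi$. If $\Psi,\Theta\in\dom(N_f^{1/2})$, then for almost every $k$
\[
 a_k\Psi=R_\nu(\bk)\big(\ba\cdot\bG(k)\Psi+a_k\Theta\big).
\]

{\rm(ii)} Every ground state $\Phi$ of $H_\nu(\bp)$ satisfies $a_k\Phi=R_\nu(\bk)\,\ba\cdot\bG(k)\Phi$ for almost every $k$.
\end{lem}

\begin{proof}
(i) Let $\phi\in\cD$ and let $f\in\fh$ have compact support. In the identity
\[
 \ip{(H_\nu(\bp)-E_\nu(\bp))a(f)^*\phi}{\Psi}=\ip{a(f)^*\phi}{\Theta},
\]
commute $a(f)^*$ through $H_\nu(\bp)$. As $f$ is arbitrary, we get
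\[
 \ip{R_\nu(\bk)^{-1}\phi}{a_k\Psi}=\ip{\phi}{\ba\cdot\bG(k)\Psi+a_k\Theta}\quad\text{for a.e. }k.
\]
Let $\phi$ run through a countable subset of $\cD$ that is dense in the graph norm of $H_\nu(\bp)$, and hence in that of every $H_\nu(\bp-\bk)$. This proves (i).

(ii) For $\nu>0$, (i) applies. For $\nu=0$ put $F_n=\max\{0,1-N_f/n\}$. The commutator $[H(\bp),F_n]=-q\ba\cdot[\bA,F_n]$ extends to a bounded operator $B_n$, and
\[
 \|N_f^{1/2}B_n\Phi\|\le Cn^{-1}\|(N_f+1)1_{\{N_f\le n\}}\Phi\|\longrightarrow0
\]
by dominated convergence. Testing against $\cD$ shows that $F_n\Phi\in\dom(H(\bp))$ and $(H(\bp)-E(\bp))F_n\Phi=B_n\Phi$. Apply (i) to $F_n\Phi$. Along a subsequence, $a_kB_n\Phi\to0$ for a.e.\ $k$, by \eqref{dG}. The right side of (i) then converges in norm to $R_0(\bk)\ba\cdot\bG(k)\Phi$, and the left side converges componentwise to $a_k\Phi$.
\end{proof}

The next lemma is a variant of G\'erard's compactness argument \cite{Ge}. It requires no smoothness of $\bG$.

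\begin{lem}\label{Lcomp}
Let $\Psi_j\in\dom(N_f^{1/2})$ be unit vectors and $T_j(\bk)$ bounded operators such that
\[
 a_k\Psi_j=T_j(\bk)\,\ba\cdot\bG(k)\Psi_j+\Upsilon_j(k),\qquad \int\|\Upsilon_j(k)\|^2dk\to0 .
\]
Assume that $\|T_j(\bk)\ba\cdot\bG(k)\Psi_j\|\le h(k)$ for a fixed $h\in\fh$. Assume also that on each shell $S=\{\kappa\le|\bk|\le1/\kappa\}$ the maps $T_j$, for large $j$, are norm Lipschitz with a common constant. Then $(\Psi_j)$ has a norm convergent subsequence.
\end{lem}

\begin{proof}
Given $\ep>0$, choose $S$ with $\|h1_{S^c}\|<\ep$. Split $S$ into finitely many Borel sets $S_i$ of small diameter, and pick $\bk_i\in S_i$. For large $j$, the function $k\mapsto a_k\Psi_j$, viewed in $\fh\otimes\cK$, lies within $3\ep$ of
\[
 \sum_{i}\sum_{l=1}^3(1_{S_i}G_l)\otimes T_j(\bk_i)\alpha_l\Psi_j .
\]
Let $\pi$ be the orthogonal projection in $\fh$ onto the span of the functions $1_{S_i}G_l$. Since $1-\Gamma(\pi)\le d\Gamma(1-\pi)$,
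\[
 \|(1-\Gamma(\pi))\Psi_j\|\le\|((1-\pi)\otimes1)a_{(\cdot)}\Psi_j\|\le3\ep .
\]
Also $\|N_f^{1/2}\Psi_j\|$ is bounded, so $\|1_{\{N_f>n\}}\Psi_j\|\le\ep$ for some $n$ and all $j$. The projection $\Gamma(\pi)1_{\{N_f\le n\}}$ has finite rank. Hence $\{\Psi_j\}$ is totally bounded.
\end{proof}

The following fact is essentially due to Arai \cite{Ar}.

\begin{lem}\label{Lmass}
For $\nu>0$ and any admissible $\hr$, $H_\nu(\bp)$ has a ground state.
\end{lem}

\begin{proof}
Take unit vectors $\Psi_j$ in the spectral subspace of $L=H_\nu(\bp)-E_\nu(\bp)$ for $[0,1/j]$. Since $N_f$ is $L$-bounded, $N_fL\Psi_j\to0$. By Lemma \ref{Lpull}(i), \eqref{RL} and $\|R_\nu\|\le1/\nu$, Lemma \ref{Lcomp} applies. Any limit point is a ground state.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\nu_j\downarrow0$, and let $\Phi_j$ be a normalized ground state of $H_{\nu_j}(\bp)$. By \eqref{IR}, the function $h(k)=C_0|\bG(k)|\max\{1,|\bk|^{-1}\}$ belongs to $\fh$. By Lemmas \ref{Lpull} and \ref{Lcomp}, together with \eqref{Rb} and \eqref{RL}, a subsequence converges to a unit vector $\Phi$. For $\phi\in\cD$,
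\[
 \ip{(H(\bp)-E(\bp))\phi}{\Phi}=\lim_j\ip{(H_{\nu_j}(\bp)-E_{\nu_j}(\bp))\phi}{\Phi_j}=0 .
\]
Thus $\Phi$ is a ground state.

By Lemma \ref{Lpull}(ii), every normalized ground state satisfies $\|a_k\Phi\|\le h(k)$. Since $h$ and $\omega^{1/2}h$ are in $\fh$, \eqref{dG} gives the domain statement. Lemma \ref{Lcomp} excludes an infinite orthonormal sequence of ground states.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\Phi_\nu$ be a normalized ground state of $H_\nu(\bp,0)$ that is also an eigenvector of $\gamma_5$. Then $\Phi_\nu\perp\beta\Phi_\nu$. By Lemma \ref{Lpull} and \eqref{Rb},
\[
 \|H_f^{1/2}\Phi_\nu\|^2\le C_0^2q^2\int|\hr|^2\max\{1,|\bk|^{-2}\}\,d\bk=:M_1<\infty
\]
for $0<\nu\le\nu_0$. Put $M=M_1-E(\bp,0)\ge0$. Let $L[\cdot]$ be the form of $L=H(\bp,0)-E(\bp,0)\geq0$. We have $L[\Phi_\nu]\le E_\nu(\bp,0)-E(\bp,0)\to0$. Since $\beta\ba\beta=-\ba$,
\[
 L[\Phi_\nu]+L[\beta\Phi_\nu]=2\|H_f^{1/2}\Phi_\nu\|^2-2E(\bp,0)\le2M .
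\]
By the Schwarz inequality, the mixed term of $L$ between $\Phi_\nu$ and $\beta\Phi_\nu$ tends to zero. So the matrix of $L+m\beta$ in this orthonormal pair is at most
\[
 \begin{pmatrix}0&m\\ m&2M\end{pmatrix}+o(1).
\]
The smaller eigenvalue of the displayed matrix is $M-\sqrt{M^2+m^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\bn$ be a singular direction, $\Phi$ a normalized ground state of $H(\bp)$, and $\bv=\ip{\Phi}{\ba\Phi}\in\R^3$. We first show that $\bv$ is a multiple of $\bn$. The argument follows \cite{HH08}, but does not use differentiability of $E$.

For $0<|\bk|<1$ put $\Xi_k=|\bk|R_0(\bk)\,\ba\cdot\be^{(\lambda)}(\bk)\Phi$. Then $\|\Xi_k\|\le C_0$ and
\[
 \big(H(\bp)-E(\bp)+|\bk|(1-\ba\cdot\hk)\big)\Xi_k=|\bk|\,\ba\cdot\be^{(\lambda)}(\bk)\Phi .
\]
Taking the inner product with $\Phi$ gives
\begin{equation}\label{ve}
 \bv\cdot\be^{(\lambda)}(\bk)=\ip{(1-\ba\cdot\hk)\Phi}{\Xi_k}.
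\end{equation}
Given $\ep>0$, choose $\phi\in\cD$ with $\|\phi-(1-\ba\cdot\bn)\Phi\|<\ep$. For all $f\in\fh$ we have $|\ip{a(f)^*\phi}{\Phi}|\le\|f\|\,\|(N_f+1)^{1/2}\phi\|$, so $k\mapsto\ip{\phi}{a_k\Phi}$ is square integrable. By Lemma \ref{Lpull}(ii) this implies
\[
 \int_{|\bk|<1}|\hr(\bk)|^2|\bk|^{-3}\,|\ip{\phi}{\Xi_k}|^2dk<\infty .
\]
As $\bn$ is singular, there is $\bk\in C_\ep(\bn)$ with $|\ip{\phi}{\Xi_k}|<\ep$ for both values of $\lambda$. For this $\bk$, \eqref{ve} gives $|\bv\cdot\be^{(\lambda)}(\bk)|\le(1+2C_0)\ep$. Letting $\ep\to0$, we obtain $\bv\wedge\bn=\bz$.

Now let $\bp\ne\bp'$ be points of $\mathcal G$, with ground states $\Phi,\Phi'$ and corresponding vectors $\bv,\bv'$. Put $\by=\bp'-\bp$ and suppose that $\bv\cdot\by=\bv'\cdot\by=0$. The variational principle gives $E(\bp')\le E(\bp)$ and $E(\bp)\le E(\bp')$. Hence $\Phi$ is also a ground state of $H(\bp')$, so $\ba\cdot\by\,\Phi=0$. This is impossible because $(\ba\cdot\by)^2=|\by|^2$. (The same observation is used in \cite[Appendix C]{Sa14}.)

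It follows that $\by\cdot\bn\neq0$, which is the first assertion. If there are two non-parallel singular directions, then $\bv=\bv'=\bz$, so no such pair $\bp,\bp'$ exists. If $\hr$ is even, then $\mathcal G=-\mathcal G$ by \eqref{par}.
\end{proof}

\section{Proof of Theorem \ref{T4}}\label{S5}
We remove an infrared cutoff step by step, as in Pizzo's method \cite{Pi}. Parity was used to cancel the critical infrared singularity of the spin-boson model in \cite{HH11,BBKM}. Here we use it in variational estimates.

Let $q\hr\neq0$ and $m>0$. For an even measurable function $0\le w\le2$, let $H^w_\nu$ and $E^w_\nu$ denote the objects built from $w\hr$. By Theorem \ref{TA1}, $E^w(\bz,0)\ge-K$ for all such $w$, where $K$ is the value of $e_0+2\delta(0)$ for the cutoff $2\hr$. Note that $K\to0$ as $q\to0$. Put
\[
 c=\min\Big\{\frac16,\frac{1}{1000|q|\,\|\hr\|_\infty}\Big\},\qquad m_0(q)=\frac{4K}{c^2}.
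\]
Assume $m\ge m_0(q)$, and set $\kappa_j=4^{-j}c^2m$ for $j\geq0$. Then $K\le\kappa_0/4$, and
\[
 -m-\frac{\bp^2}{2m}-K\le E_\nu^w(\bp)\le-m .
\]
Thus the concave function $E^w_\nu$ has oscillation at most $3c^2m$ on $|\bp|\le2cm$. Consequently
\begin{equation}\label{Lip}
 E^w_\nu\text{ is Lipschitz on }\{|\bp|\le cm\}\text{ with constant }3c\le\tfrac12 .
\end{equation}

\begin{lem}\label{Lres}
Let $\nu\geq0$, $|\bp|\le cm/2$ and $0<|\bk|\le\kappa_0$. Let $\Phi$ be a normalized ground state of $H^w_\nu(\bp)$, and let $R$ be the corresponding resolvent $R_\nu(\bk)$. Suppose that $r>0$ satisfies $E^w_\nu(\bp+\by)\ge E^w_\nu(\bp)-|\bk|$ for all $|\by|=r$. Then, for every real unit vector $\be$,
\[
 \|R\|\le2/|\bk|,\qquad \|R^{1/2}\ba\cdot\be\,\Phi\|^2\le2|\bk|/r^2 .
\]
The choice $r=|\bk|/(3c)$ is always allowed.
\end{lem}

\begin{proof}
Put $L=H^w_\nu(\bp)-E^w_\nu(\bp)$. By \eqref{Lip}, $L-2\ba\cdot\bk\ge-|\bk|$, and therefore $R^{-1}\ge\frac12(L+|\bk|)$. The hypothesis gives $\pm r\ba\cdot\be\le L+|\bk|$, that is,
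\[
 \|(L+|\bk|)^{-1/2}\ba\cdot\be\,(L+|\bk|)^{-1/2}\|\le1/r .
\]
Applying this to $\Phi$ yields $\|(L+|\bk|)^{-1/2}\ba\cdot\be\,\Phi\|^2\le|\bk|/r^2$. Both bounds follow. The last statement is a consequence of \eqref{Lip}.
\end{proof}

Let $\cK_\kappa\subset\cK$ be the subspace with no photons in $\{|\bk|<\kappa\}$. Suppose that $w$ vanishes on this ball. On the sector with photons $\bk_1,\dots,\bk_n$ in the ball, $H^w(\bp)$ acts as
\begin{equation}\label{soft}
 H^w\big(\bp-\textstyle\sum\bk_i\big)\big|_{\cK_\kappa}+\sum|\bk_i| .
\end{equation}
The lowest energy on $\cK_\kappa$ is $1$-Lipschitz in $\bp$, so it equals $E^w(\bp)$.

\begin{lem}\label{Lshift}
Let $0<\kappa\le\kappa_0$, $|\bp|\le cm/2$ and $w'=w1_{\{|\bk|\ge\kappa\}}$. Then
\[
 E^{w'}(\bp)-\kappa/288\le E^w(\bp)\le E^{w'}(\bp).
\]
\end{lem}

\begin{proof}
The forms of $H^w(\bp)$ and $H^{w'}(\bp)$ agree on $\cD\cap\cK_\kappa$, which gives the upper bound. For $\nu>0$, use a normalized ground state $\Phi$ of $H^w_\nu(\bp)$ as a trial vector for $H^{w'}_\nu(\bp)$. By Lemmas \ref{Lpull} and \ref{Lres},
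\begin{align*}
 E^{w'}_\nu(\bp)-E^w_\nu(\bp)&\le2\int_{|\bk|<\kappa}\|R_\nu(\bk)^{1/2}\ba\cdot w\bG(k)\Phi\|^2dk\\
 &\le2\int_{|\bk|<\kappa}\frac{2q^2\|\hr\|_\infty^2}{|\bk|}\cdot\frac{18c^2}{|\bk|}\,dk
 =576\pi q^2\|\hr\|_\infty^2c^2\kappa .
\end{align*}
This is at most $\kappa/288$. Let $\nu\to0$.
\end{proof}

For $j\ge0$ put $w_j=1_{\{|\bk|\ge\kappa_j\}}$, $H^{(j)}=H^{w_j}$, $E^{(j)}=E^{w_j}$ and $\cK_j=\cK_{\kappa_j}$. For $j=-1$ use the same notation with $w_{-1}=0$ and $\cK_{-1}=\C^4\otimes\Omega$. Let $L_j=H^{(j)}(\bz)-E^{(j)}(\bz)$, and let $\cK_j^-$ be the part of $\cK_j$ on which $\cP=-1$.

\begin{lem}\label{Lgap}
For $j\ge-1$ we have $L_j\ge\kappa_{j+1}/2$ on $\cK_j^-$.
\end{lem}

\begin{proof}
On $\cK_{-1}^-$ we have $\beta=1$, so $L_{-1}=2m\ge\kappa_0/2$. Assume the claim for $j$. The space $\cK_{j+1}\ominus\cK_j$ reduces $L_j$, and $L_j$ acts there through \eqref{soft} with $s:=\sum|\bk_i|\ge\kappa_{j+1}$. By \eqref{Lip} and the global $1$-Lipschitz bound,
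\[
 E^{(j)}\big(-\textstyle\sum\bk_i\big)-E^{(j)}(\bz)+s\ge-\tfrac12\kappa_{j+1}-(s-\kappa_{j+1})+s=\tfrac12\kappa_{j+1}.
\]
Hence $L_j\ge\kappa_{j+1}/2$ on all of $\cK_{j+1}^-$.

Let $w=2w_{j+1}-w_j$. Then $E^w(\bz)\ge E^{(j)}(\bz)-\kappa_{j+1}/4$. For $j\ge0$ this follows from Lemma \ref{Lshift}, and for $j=-1$ from $K\le\kappa_0/4$. Moreover $E^{(j+1)}(\bz)\le E^{(j)}(\bz)$, and $H^{(j+1)}=\frac12H^{(j)}+\frac12H^w$ on $\cD$. Therefore, on $\cK_{j+1}^-$,
\[
 L_{j+1}\ge\tfrac14\kappa_{j+1}-\tfrac18\kappa_{j+1}=\tfrac12\kappa_{j+2}. \qedhere
\]
\end{proof}

Put $D_j(r)=E^{(j)}(\bz)-\min_{|\bp|=r}E^{(j)}(\bp)$ and $r_j=3^{-j}\kappa_0/4$. Lemma \ref{Lshift} gives
\begin{equation}\label{Dl}
 D_l(r)\le D_j(r)+\kappa_j/288,\qquad l\ge j\geq0,\quad r\le r_0 .
\end{equation}

\begin{lem}\label{Lscale}
For $j\geq0$ we have $D_j(r_j)\le\kappa_j/8$.
\end{lem}

\begin{proof}
The case $j=0$ follows from \eqref{Lip}. Assume the claim for $j$. Let $x=\kappa_j/8$ and $|\bp|=r_j$, so that $L_j+\ba\cdot\bp+x\ge0$. Write $\phi\in\cD\cap\cK_j$ as $\phi_++\phi_-$ with $\cP\phi_\pm=\pm\phi_\pm$. By Lemma \ref{Lgap}, $x\|\phi_-\|^2\le L_j[\phi_-]$. Testing the operator inequality on $\frac23\phi_++\phi_-$ and using \eqref{par}, we find
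\[
 \tfrac49\big(L_j[\phi_+]+x\|\phi_+\|^2\big)+\tfrac43\re\ip{\phi_+}{\ba\cdot\bp\,\phi_-}+2L_j[\phi_-]\ge0 .
\]
Division by $2$ yields $L_j[\phi]+\frac13\ip{\phi}{\ba\cdot\bp\,\phi}+\frac29x\|\phi\|^2\ge0$. Hence $D_j(r_{j+1})\le\kappa_j/36$. By \eqref{Dl},
\[
 D_{j+1}(r_{j+1})\le\kappa_j/36+\kappa_j/288=\kappa_{j+1}/8. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Take $l$ so large that $w_l\hr\ne0$. By Theorem \ref{T1}, $H^{(l)}(\bz)$ has a normalized ground state $\Phi_l$. By Lemma \ref{Lpull}, $a_k\Phi_l=T_l(\bk)\ba\cdot\bG(k)\Phi_l$, where $T_l$ is $w_l$ times the resolvent $R_0$ of this model.

Let $\kappa_{j+1}\le|\bk|<\kappa_j$ with $0\le j<l$. Lemma \ref{Lscale} and \eqref{Dl} give $D_l(r_j)\le\kappa_{j+1}\le|\bk|$. So Lemma \ref{Lres} applies with $r=r_j$, and
\[
 \|a_k\Phi_l\|\le2|\bG(k)|/r_j .
\]
For $|\bk|\ge\kappa_0$, \eqref{Lip} and the global Lipschitz bound give $\|T_l(\bk)\|\le2/\kappa_0$. For $|\bk|<\kappa_l$ we have $a_k\Phi_l=0$. These bounds define a majorant $h\in\fh$ independent of $l$, because
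\[
 \sum_{j\geq0}r_j^{-2}\int_{|\bk|<\kappa_j}|\bG(k)|^2dk\le C\sum_{j\ge0}(\kappa_j/r_j)^2=16C\sum_{j\geq0}(9/16)^j<\infty .
\]
By \eqref{RL} and Lemma \ref{Lcomp}, a subsequence of $(\Phi_l)$ converges to a unit vector $\Phi$. Finally, $H^{(l)}(\bz)\to H(\bz)$ strongly on $\cD$, and $E^{(l)}(\bz)\to E(\bz)$ by Lemma \ref{Lshift}. As in the proof of Theorem \ref{T1}, $\Phi$ is a ground state of $H(\bz)$.
\end{proof}

\appendix
\section{Bounds on the Lowest Energy}\label{SA}
Recall the definition \eqref{Sigma} of $\Sigma$, $e_0$ and $\bb$. Put $c_1=q^2\|\hr\|^2$ and $c_2=q^2\|\omega^{-1/2}\hr\|^2$. For $r\ge0$ let $\delta(r)$ be the unique positive solution of
\begin{equation}\label{delta}
 \delta^2+2r\delta=c_2+\frac{c_1}{2\delta},
\end{equation}
with $\delta(r)=0$ if $q\hr=0$. It increases with $c_1$ and $c_2$. It tends to zero as $r\to\infty$, and also as $q\to0$.

\begin{thm}[Lower bound]\label{TA1}
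With $r=|\bp-\bb|/3$,
\[
 E(\bp,m)\ge\Sigma(\bp)-2\delta(r)-\big(\sqrt{r^2+m^2}-r\big).
\]
\end{thm}

Comparing the squares of the field energy and of the Dirac operator is the idea of \cite{Sa05}. To obtain the exact constant $e_0$, we treat the two helicities separately and factorize each of them by two-spinors.

\begin{proof}
We may assume $q\hr\neq0$. On an auxiliary copy of $\C^2$, choose measurable orthonormal eigenvectors $\xi(\bk),\eta(\bk)$ of $\bs\cdot\hk$ with eigenvalues $1$ and $-1$. Then $\ip{\xi}{\bs\xi}=\hk=-\ip{\eta}{\bs\eta}$. The vector $\ip{\xi}{\bs\eta}/\sqrt2$ and its complex conjugate form an orthonormal basis of the complexification of $\bk^\perp$. We take them as $\be^{(1)}$ and $\be^{(2)}$.

Consider $\lambda=1$; for $\lambda=2$ replace $\xi,\eta,\bs$ by their complex conjugates. Write $a_\bk=a_{(\bk,\lambda)}$, and let $\bG$ stand for the $\lambda$-component of the coupling function. Put $\sigma_0=1$, $k_0=|\bk|$, $G_0=0$, and define
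\begin{gather*}
 u_\bk=\sqrt{|\bk|}\,\xi(\bk)\otimes a_\bk+\frac{q\hr(\bk)}{2|\bk|}\,\eta(\bk)\otimes1,\\
 Q_i=\int u_\bk^*\sigma_iu_\bk\,d\bk,\qquad i=0,1,2,3 .
\end{gather*}
Explicitly, on $\cD$,
\[
 Q_0=\int|\bk|a_\bk^*a_\bk\,d\bk+\frac{e_0}2,\qquad
 \bQ=\int\bk\,a_\bk^*a_\bk\,d\bk+a(\bG)+a(\bG)^*-\frac{\bb}2 .
\]
With $\by=(\bp-\bb)/3$ we therefore have
\begin{equation}\label{split}
 H(\bp)=\sum_{\lambda=1,2}\big(Q_0^{(\lambda)}-\ba\cdot\bQ^{(\lambda)}+\ba\cdot\by\big)+(\ba\cdot\by+m\beta)-e_0 .
\end{equation}

For $\Psi,\Psi'\in\cD$, normal ordering gives
\begin{align*}
 \ip{Q_i\Psi}{Q_j\Psi'}={}&\iint\ip{u_\bk u_{\bk'}\Psi}{(\sigma_i\otimes\sigma_j)u_\bk u_{\bk'}\Psi'}\,d\bk\,d\bk'\\
 &+\int\ip{(k_ia_\bk+G_i)\Psi}{(k_ja_\bk+G_j)\Psi'}\,d\bk .
\end{align*}
Here $u_\bk u_{\bk'}\Psi\in\C^2\otimes\C^2\otimes\cK$, and we used $\sqrt{|\bk|}\,\xi^*\sigma_ju_\bk=k_ja_\bk+G_j$ for the single contraction. The double integral is symmetric in $i$ and $j$. In $\|\ba\cdot\bQ\Psi\|^2$ only its terms with $i=j$ survive, because the $\alpha_i$ anticommute. Moreover,
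\[
 1-\sum_{j=1}^3\sigma_j\otimes\sigma_j=2(1-\mathsf{S})\ge0,
\]
where $\mathsf S$ exchanges the two factors. So the double integrals contribute a nonnegative amount to $\|Q_0\Psi\|^2-\|\ba\cdot\bQ\Psi\|^2$.

Let $\|\Psi\|=1$. Using $(\ba\cdot\bk)^2=|\bk|^2$ and $\|\ba\cdot\bG\|\le|q|\hr/\sqrt{|\bk|}$, we get
\begin{align*}
 \|Q_0\Psi\|^2-\|\ba\cdot\bQ\Psi\|^2
 &\ge\int\big(|\bk|^2\|a_\bk\Psi\|^2-\|\ba\cdot\bk\,a_\bk\Psi+\ba\cdot\bG\Psi\|^2\big)d\bk\\
 &\ge-2\sqrt{c_1}\,\|Q_0^{1/2}\Psi\|-c_2 .
\end{align*}
Put $\delta=\delta(r)$, $X=Q_0+r+\delta$ and $Y=\ba\cdot(\bQ-\by)$. Since $|\by|=r$, we have $rQ_0+\by\cdot\bQ=\int u_\bk^*(r+\by\cdot\bs)u_\bk\,d\bk\ge0$. Hence
\[
 \|X\Psi\|^2-\|Y\Psi\|^2\ge2\delta\|Q_0^{1/2}\Psi\|^2-2\sqrt{c_1}\,\|Q_0^{1/2}\Psi\|-c_2+\delta^2+2r\delta\ge0
\]
by \eqref{delta}.

As $\cD$ is a core for $X\geq\delta$, it follows that $\|Y(X+s)^{-1}\|\le1$ for all $s\ge0$. For $0\le t<1$ the self-adjoint operator $X-tY$ thus has no spectrum in $(-\infty,0]$. Letting $t\to1$ gives $Y\le X$. So each summand over $\lambda$ in \eqref{split} is at least $-r-\delta$. Together with $\ba\cdot\by+m\beta\ge-\sqrt{r^2+m^2}$, this proves the theorem.
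\end{proof}

The upper bound uses a trial state moving at almost the speed of light. The cutoff may be very large near the direction of motion, and the following lemma lets us tilt that direction.

\begin{lem}\label{Ltilt}
Let $\mu$ be a finite measure on $S^2$ and let $\bn\in S^2$ satisfy $\mu(\{\bn\})=0$. There are $\theta_j\downarrow0$ and $\bn_j\in S^2$ with $|\bn_j-\bn|\le2\theta_j$ such that
\[
 \int\frac{\theta_j^2}{|\bx-\bn_j|^2+\theta_j^4}\,d\mu(\bx)\longrightarrow0 .
\]
\end{lem}

\begin{proof}
For $j\ge1$ let $\theta=2^{-j}$, and define subsets of $S^2$ by
\[
 A_j=\{\theta\le|\bx-\bn|<2\theta\},\qquad B_j=\{\theta/2\le|\bx-\bn|<4\theta\}.
\]
The area of $A_j$ is $3\pi\theta^2$. For any $\bx\in S^2$, the mean of $\theta^2/(|\bx-\bn'|^2+\theta^4)$ over $\bn'\in A_j$ is at most $\frac13\log(1+4\theta^{-4})\le Cj$. If $\bx\notin B_j$, then $|\bx-\bn'|\ge\frac12\max\{\theta,|\bx-\bn|\}$ for all $\bn'\in A_j$. Hence, for some $\bn_j\in A_j$, the integral in the lemma is at most
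\[
 Cj\,\mu(B_j)+4\int\min\{1,\theta^2|\bx-\bn|^{-2}\}\,d\mu(\bx).
\]
The second term tends to zero by dominated convergence. Since $\sum_j\mu(B_j)\le3\mu(S^2)$, the first term tends to zero along a subsequence.
\end{proof}

\begin{thm}[Binding]\label{TA2}
If $q\hr\neq0$, then $E(\bp,m)<\Sigma(\bp)$ for all $\bp$ and $m$.
\end{thm}

\begin{proof}
Suppose instead that $L=H(\bp)-\Sigma(\bp)\ge0$. Choose a unit vector $\bn$ with $\bp-\bb=-|\bp-\bb|\bn$. Let $d\mu=\frac12q^2\hr^2|\bk|^{-2}d\bk$, so that $e_0=\int d\mu$ and $\bb=\int\hk\,d\mu$. Apply Lemma \ref{Ltilt} to the image of $\mu$ under $\bk\mapsto\hk$. With $x_j=1-\bn_j\cdot\hk=\frac12|\hk-\bn_j|^2$, we obtain
\begin{equation}\label{Ij}
 \theta_j^2I_j\to0,\qquad I_j:=\int\frac{d\mu}{x_j+\theta_j^4}.
\end{equation}

Choose unit vectors $\chi_j^\pm\in\C^2\oplus0$ with $\ba\cdot\bn_j\chi_j^\pm=\pm\chi_j^\pm$. Then $\ip{\chi_j^\pm}{\ba\chi_j^\pm}=\pm\bn_j$ and $\ip{\chi_j^\pm}{\beta\chi_j^\pm}=0$. After passing to a subsequence, the $\chi_j^\pm$ converge. Then $\bze_j=\ip{\chi_j^-}{\ba\chi_j^+}$ converges to a vector $\bze\in\C^3$ with $|\bze\cdot\be|=1$ for every real unit vector $\be\perp\bn$.

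Let $f,g\in\fh$ have compact support, with $\|g\|=1$. Let $W$ be the Weyl operator with $W^*a_kW=a_k+f(k)$. The vectors
\[
 \Psi^+=\chi_j^+\otimes W\Omega,\qquad \Psi^-=\chi_j^-\otimes Wa(g)^*\Omega
\]
lie in $\dom(H_f)$. Put
\[
 \ell_j(f)=\ip{f}{(\omega-\bn_j\cdot\bk)f}-2\re\ip{f}{\bn_j\cdot\bG}+\bn_j\cdot\bp-\Sigma(\bp).
\]
Substituting $a_k+f(k)$ for $a_k$ in $H(\bp)$, we find
\begin{align*}
 \ip{\Psi^+}{L\Psi^+}&=\ell_j(f),\\
 \ip{\Psi^-}{L\Psi^-}&=2\|\omega^{1/2}f\|^2-2\Sigma(\bp)-\ell_j(f)+\ip{g}{(\omega+\bn_j\cdot\bk)g},\\
 \ip{\Psi^-}{L\Psi^+}&=-\ip{g}{\bze_j\cdot(\bk f+\bG)}.
\end{align*}
The Schwarz inequality for $L\geq0$ therefore gives
\begin{equation}\label{CS}
 |\ip{g}{\bze_j\cdot(\bk f+\bG)}|^2\le2\ell_j(f)\big(\|\omega^{1/2}f\|^2+\|\omega^{1/2}g\|^2-\Sigma(\bp)\big).
\end{equation}
Both sides are continuous in the norm $\|\omega^{1/2}f\|$, so \eqref{CS} holds whenever $\omega^{1/2}f\in\fh$.

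We insert
\[
 f_j=\frac{\bn_j\cdot\bG}{|\bk|(x_j+\theta_j^4)} .
\]
Since $\sum_\lambda|\bn_j\cdot\bG|^2d\bk=|\bk|\,x_j(2-x_j)\,d\mu$, we have $\|\omega^{1/2}f_j\|^2\le2I_j$. Also
\[
 \bn_j\cdot\bp-\Sigma(\bp)=\int(2-x_j)\,d\mu+|\bp-\bb|(1-\bn\cdot\bn_j).
\]
Hence
\begin{align*}
 \ell_j(f_j)&=\int(2-x_j)\Big(1-\frac{x_j}{x_j+\theta_j^4}\Big)^2d\mu+|\bp-\bb|(1-\bn\cdot\bn_j)\\
 &\le2\theta_j^2\big(\theta_j^2I_j+|\bp-\bb|\big).
\end{align*}
By \eqref{Ij}, the right side of \eqref{CS} tends to zero for each fixed $g$.

Let $S\subset\{\bk\ne\bz:\hk\ne\bn\}$ be compact with $\mu(S)>0$. On $S\times\{1,2\}$ the functions $\bze_j\cdot(\bk f_j+\bG)$ converge in $L^2$ to
\[
 z=\bze\cdot\Big(\bG+\frac{\bn\cdot\bG}{|\bk|-\bn\cdot\bk}\,\bk\Big).
\]
For $\bk\in S$, take a real unit vector $\be$ perpendicular to $\bk$ and $\bn$, and write $\be=\sum_\lambda t_\lambda\be^{(\lambda)}(\bk)$. Then
\[
 \sum_\lambda t_\lambda z(\bk,\lambda)=\frac{q\hr(\bk)}{\sqrt{2|\bk|}}\,\bze\cdot\be ,
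\]
and $|\bze\cdot\be|=1$. So $z1_S\ne0$. For $g=z1_S/\|z1_S\|$, the left side of \eqref{CS} tends to $\|z1_S\|^2>0$. This is a contradiction.
\end{proof}

Theorems \ref{TA1} and \ref{TA2} show that $E(\bp,m)-\Sigma(\bp)\to0$ as $|\bp|\to\infty$. They also give the estimate used in Section \ref{S4}. The use of concavity in its proof follows \cite{LMS,Sa14}.

\begin{thm}\label{TA3}
Let $q\hr\neq0$. For all $\bp$ and $m$ there are $c_0,\nu_0>0$ such that
\[
 E_\nu(\bp-\bk)-E_\nu(\bp)+|\bk|\ge c_0\min\{|\bk|,1\},\qquad \bk\in\R^3,\quad 0\le\nu\le\nu_0 .
\]
\end{thm}

\begin{proof}
By Theorem \ref{TA2}, $d=\Sigma(\bp)-E(\bp)>0$. The function $\Sigma$ is $1$-Lipschitz. So by Theorem \ref{TA1} there is $t\geq1$ such that $E(\bp-\bk)+|\bk|\ge\Sigma(\bp)-d/3$ for all $|\bk|=t$. Choose $\nu_0>0$ with $E_{\nu_0}(\bp)\le E(\bp)+d/3$. Since $E\le E_\nu\le E_{\nu_0}$, the left side of the asserted inequality is at least $d/3$ for $|\bk|=t$. Along each ray from the origin it is concave and non-decreasing, and it vanishes at $\bk=\bz$. The claim follows with $c_0=d/(3t)$.
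\end{proof}

\end{document}
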